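\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exm}{Example}[section]
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tg}{\widetilde g}
\newcommand{\tH}{\widetilde H}
\newcommand{\tX}{\widetilde X}

\title{A short proof of asymptotic normality in semi-parametric regression with non-stationary regressors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the partially linear model $Y_t=X_t^\top\theta_0+g(V_t)+\epsilon_t$, in which $\{V_t\}$ is a $\beta$ null recurrent Markov chain. The main theorem of Chen, Gao and Li (2012) asserts that the trimmed semi-parametric least-squares estimator of $\theta_0$ is $\sqrt n$-asymptotically normal. We give a short proof, which uses the chain only to bound two norms of the smoothing matrix. The statement needs one repair. The original argument relies on a linearization that does not follow from the printed hypotheses, and we show by example that the theorem is false under those hypotheses alone. We prove both parts of the theorem with that linearization granted or, alternatively, with the derivatives in the bias condition measured over a kernel window. We also identify broad cases in which no repair is needed.
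\end{abstract}

\section{Introduction}

Partially linear models allow a linear effect to be estimated at the parametric rate while the effect of another regressor is left unspecified. The theory for fixed or stationary regressors is well developed; see Robinson \cite{Rob}, Speckman \cite{Spe} and H\"ardle \emph{et al.} \cite{HLG}. Many economic series are not stationary, however. Kernel estimation for null recurrent and integrated series has been studied by Karlsen and Tj{\o}stheim \cite{KT}, Karlsen \emph{et al.} \cite{KMT} and Wang and Phillips \cite{WP}, among others.

Chen, Gao and Li \cite{CGL} joined these two lines of work in the model
\begin{equation}\label{model}
Y_t=X_t^\top\theta_0+g(V_t)+\epsilon_t,\qquad t=1,\dots,n,
\end{equation}
where $\theta_0\in\mathbb R^d$ and $g$ are unknown and $\{V_t\}$ is a real $\beta$ null recurrent Markov chain. Their main result, Theorem 3.1, gives a normal limit at rate $\sqrt n$ for a trimmed estimator of $\theta_0$, whether $\{X_t\}$ is stationary or inherits non-stationarity from $\{V_t\}$. Their proof reduces the theorem to a lemma on the design matrix and nine separate limit statements, (6.5)--(6.13), all deferred to a supplement. Comparisons here refer to this published outline; the supplement was not consulted. The closest later work known to us is that of Gao and Phillips \cite{GP} on systems with integrated regressors. We know of no other proof of the theorem itself.

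The objective of this paper is a short and complete proof. The idea is to condition on the chain. The estimation error then consists of a leading term, a product of two biases, and three linear or bilinear forms in stationary noise, which a single covariance bound controls. Only two crude facts about the chain are required: for each small $\eta>0$ it regenerates at least $n^{\beta-\eta}$ times, and no kernel window contains more than $O_P(n^{\beta+\eta}h)$ observations, $h$ being the bandwidth. We do not decompose sums into regeneration blocks, and we use neither the invariant measure nor the convergence of any kernel estimator.

The individual tools are classical. Speckman \cite{Spe} analysed partially linear models through norms and traces of the smoothing matrix. A bound for the norm of that matrix in terms of its extreme denominators appears in Arlot and Bach \cite{AB}. Bounding moments of occupation times by successive conditioning goes back at least to Darling and Kac \cite{DK}. Our contribution is to show that these tools suffice for this problem.

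One qualification is unavoidable: \emph{read literally, both parts of Theorem 3.1 of \cite{CGL} are false}. Display (6.14) of that paper replaces increments of $g$ over a kernel window by their linear approximation, with a negligible \emph{relative} error. Continuity of $g'$ does not justify this. We therefore record a weaker form of that step as an assumption, A7(a), and offer a checkable alternative, A7(b). No other hypothesis is strengthened. The separate result of \cite{CGL} on estimating $g$ is not considered here.

Section 2 describes the estimator and the assumptions. Section 3 states the theorem and the cases in which A7 can be omitted. Section 4 gives the counterexample. Section 5 contains the proofs and can be read before Section 4.

\section{Estimation method and assumptions}

Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or the Frobenius norm of a matrix, and $\|\cdot\|_\op$ is the operator norm.

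\subsection{Markov theory}

As in \cite{CGL,KT}, $\{V_t,t\ge0\}$ is a Harris recurrent chain whose transition kernel satisfies a minorization $P\ge s\otimes\nu$. The associated split chain has almost surely finite regeneration times $\tau_0<\tau_1<\cdots$. Their increments are independent copies of a variable $S$, and $\beta$ null recurrence amounts to
\begin{equation}\label{tail}
P(S>n)\sim\frac1{\Gamma(1-\beta)n^\beta L_s(n)},
\end{equation}
with $0<\beta<1$ and $L_s$ slowly varying. Put $N(n)=\max\{k:\tau_k\le n\}$, with $\max\emptyset=0$. Let $\mathcal V$ be the $\sigma$-field generated by the split chain. As usual, the auxiliary randomization in the splitting is independent of the other processes in the model.

\subsection{Estimation method}

Let $K$ be a probability kernel, $h=h_n$ a bandwidth and $b=b_n$ a trimming level. Define
\[
K_{ts}=K\Bigl(\frac{V_s-V_t}{h}\Bigr),\qquad D_t=\sum_{s=1}^nK_{ts},\qquad
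F_t=\one\{D_t>N(n)hb\},\qquad W_{ts}=\frac{F_tK_{ts}}{D_t},
\]
with $W_{ts}=0$ when $F_t=0$. In the notation of \cite{CGL}, $D_t/(N(n)h)$ is $p_n(V_t)$. Set
\[
F=\operatorname{diag}(F_1,\dots,F_n),\qquad W=(W_{ts}),\qquad M=F-W.
\]
Row $t$ of $W$ sums to $F_t$, so $M$ annihilates constant vectors. Stack the observations as the rows of $X$ and $Y$. The estimator of \cite{CGL} is
\begin{equation}\label{est}
\widehat\theta_n=(\tX^\top\tX)^{-1}\tX^\top MY,\qquad \tX=MX.
\end{equation}

\subsection{Assumptions}

Conditions A1--A6 are those of \cite{CGL}.

\begin{itemize}
\item[A1.] $X_t=H(V_t)+U_t$ for some function $H$ and stationary process $\{U_t\}$.

\item[A2.] $\{U_t\}$ and $\{\epsilon_t\}$ are centred, stationary, ergodic Markov processes. The matrix $\Sigma=E[U_1U_1^\top]$ is positive definite and $\sigma^2=E\epsilon_1^2>0$. For some $\gamma_1,\gamma_2>0$, the moments $E\|U_1\|^{4+\gamma_1}$ and $E|\epsilon_1|^{2+\gamma_2}$ are finite and the $\alpha$ mixing coefficients satisfy
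\[
\sum_k\alpha_U(k)^{\gamma_1/(4+\gamma_1)}<\infty,\qquad
\sum_k\alpha_\epsilon(k)^{\gamma_2/(2+\gamma_2)}<\infty.
\]

\item[A3.] (i) The invariant measure of $\{V_t\}$ has a uniformly continuous density.
(ii) The processes $\{U_t\}$, $\{V_t\}$, $\{\epsilon_t\}$ are independent.

\item[A4.] Put $\varphi_m=m^{\beta-1}L_s(m)$. The chain is adapted to a filtration $\{\mathcal F_t\}$ for which the conditional density $f_{i+m,i}(\cdot\mid\mathcal F_i)$ of $\varphi_m(V_{i+m}-V_i)$ satisfies
\[
\inf_{\delta>0}\limsup_{m\to\infty}\sup_{i\ge1}\sup_{|v|\le\delta}f_{i+m,i}(v\mid\mathcal F_i)<\infty\quad\text{a.s.}
\]
The same bound holds for the unconditional densities.

\item[A5.] (i) $g$ is continuously differentiable and $\sum_{t\le n}E[g'(V_t)^2]=O(n/h)$.

(ii) $H$ is continuously differentiable, $\sum_{t\le n}E\|H'(V_t)\|^2=O(n/h)$ and, for some $\varepsilon_1>0$,
\[
\sum_{t\le n}E\bigl[|g'(V_t)|\,\|H'(V_t)\|\bigr]=O(n^{1/2-\varepsilon_1}b^2h^{-2}).
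\]

\item[A6.] (i) $K$ is continuous, symmetric and compactly supported.

(ii) $h\to0$, $b\to0$, $\sum_{t\le n}P(F_t=0)=o(n)$ and, for some $0<\varepsilon_0<\beta/2$,
\[
n^{\varepsilon_0}hb^{-4}\to0,\qquad n^{\beta-\varepsilon_0}hb^4\to\infty.
\]
\end{itemize}

Replacing $K(u)$ by $RK(Ru)$ and $h$ by $Rh$ does not change the estimator, so we take $K$ to be supported in $[-1,1]$. Let $\mathbf g$, $\mathbf H$, $U$ and $\epsilon$ have rows $g(V_t)$, $H(V_t)^\top$, $U_t^\top$ and $\epsilon_t$. The smoothing biases are $\tg=M\mathbf g$ and $\tH=M\mathbf H$; thus
\begin{equation}\label{bias}
\tg_t=\sum_sW_{ts}\{g(V_t)-g(V_s)\}.
\end{equation}
The last assumption links these biases to A5. Its clauses on $H$ apply only when A5(ii) is assumed.

\begin{itemize}
\item[A7.] At least one of the following holds.

(a) There is $C_n=O_P(1)$ such that $|\tg_t|\le C_nh|g'(V_t)|$ and $\|\tH_t\|\le C_nh\|H'(V_t)\|$ for all $t\le n$.

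(b) The bounds in A5 hold with $|g'(v)|$ and $\|H'(v)\|$ replaced by
\[
g^*(v)=\sup_{|u-v|\le h}|g'(u)|\qquad\text{and}\qquad H^*(v)=\sup_{|u-v|\le h}\|H'(u)\|.
\]
\end{itemize}

\begin{rem}
Display (6.14) of \cite{CGL} asserts, for $1\le t\le n$, that
\[
\sum_sK_{ts}\{g(V_s)-g(V_t)\}=g'(V_t)\sum_sK_{ts}(V_s-V_t)\,(1+o_P(1)).
\]
The factor $1+o_P(1)$ is then discarded inside sums over $t$, and the authors state that this procedure recurs throughout their proofs. If the expansion holds uniformly in $t$, for $g$ and for the coordinates of $H$, then A7(a) holds. Theorem \ref{main} therefore covers every case in which that step is valid uniformly.
\end{rem}

\begin{rem}
In \cite{CGL}, A5 is written with integrals against the density of $\varphi_t(V_t-V_0)$. These are the expectations above under the normalization $V_0=0$, which is implicit there. In the present form, $V_0$ may have any distribution.
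\end{rem}

\section{The main results and their extensions}

\subsection{Asymptotic theory}

Define
\[
\Sigma_{\epsilon,U}=\sigma^2\Sigma+\sum_{t\ge2}E[\epsilon_1\epsilon_t]\,E[U_1U_t^\top+U_tU_1^\top].
\]
This is the symmetric part of the matrix printed in \cite{CGL}, and has the same quadratic form.

\begin{thm}\label{main}
Assume \textup{A1--A4}, \textup{A5(i)}, \textup{A6} and \textup{A7}. Suppose that either
\begin{itemize}
\item[\textup{(i)}] $\{X_t\}$ is strictly stationary and independent of $\{V_t\}$, or
\item[\textup{(ii)}] \textup{A5(ii)} holds, with $\{X_t\}$ possibly non-stationary.
\end{itemize}
Then
\begin{equation}\label{clt}
\sqrt n(\widehat\theta_n-\theta_0)\xrightarrow{d}N(0,\Sigma^{-1}\Sigma_{\epsilon,U}\Sigma^{-1}).
\end{equation}
\end{thm}

\begin{rem}
The proof does not use A3(i), the Markov property in A2, the unconditional bound in A4, or positive definiteness of $\Sigma_{\epsilon,U}$. The kernel need only be non-negative, bounded and compactly supported. In particular, the uniform kernel of the simulations in \cite{CGL} is allowed.
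\end{rem}

\subsection{Some extensions}

In many cases the printed hypotheses suffice without A7. Call a function $\psi$ \emph{regular} if, for some $C,\delta>0$,
\[
\|\psi(u)\|\le C\|\psi(v)\|\qquad\text{whenever } |v|\ge C \text{ and } |u-v|\le\delta.
\]
Polynomials, powers of $|v|$, the functions $e^{av}$ and functions of compact support are regular. The function $1+|g'|$ is regular whenever $g'$ is regular, bounded or uniformly continuous.

\begin{thm}\label{ext}
Assumption \textup{A7} may be omitted from Theorem \ref{main} in each of these cases:
\begin{itemize}
\item[\textup{(a)}] in part \textup{(i)}, if $1+|g'|$ is regular;
\item[\textup{(b)}] in part \textup{(i)}, if $\{V_t\}$ is a random walk from $0$ whose steps have mean zero, finite variance and a bounded density;
\item[\textup{(c)}] in part \textup{(ii)}, if $g'$ and $H'$ are regular and either $\beta\le1/2$ or $\liminf_{|v|\to\infty}\|g'(v)H'(v)\|>0$.
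\end{itemize}
\end{thm}

These cases include all the specifications of $g$ and $H$ in Remark 2.3 and Example 4.1 of \cite{CGL}.

\section{A counterexample}

The following example shows that A7 cannot be omitted in general. It plays no part in the proofs. The function $g$ will rise steeply across small gaps that the chain never enters, so that A5 does not detect the rise.

\begin{exm}
Let $\{Z_t\}$ be a random walk from $0$ with steps uniform on $\{-1,0,1\}$. Independently, let $\{\xi_t\}$ be i.i.d.\ with density $q$ proportional to $\{x(1-x)\}^{1/8}$ on $(0,1)$. Put
\[
\ell_k=1-2^{-|k|-1},\qquad V_0=0,\qquad V_t=Z_t+\ell_{Z_t}\xi_t\quad(t\ge1).
\]
Choose a smooth $g$ equal to $k^9$ on $[k,k+\ell_k]$ for each integer $k$. Let $d=1$, and let all the $U_t$ and $\epsilon_t$ be independent $N(0,1)$ variables, independent of the chain. Take $H=0$ for part (i) and $H(v)=v$ for part (ii). Finally, let
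\[
K(u)=(1-|u|)_+,\qquad h=n^{-1/10},\qquad b=n^{-1/50}.
\]
Then A1--A6 hold and $\Sigma_{\epsilon,U}=1$, but $\sqrt n|\widehat\theta_n-\theta_0|\to\infty$ in probability.

\medskip\noindent\emph{The assumptions hold.}
Since $Z_t=\lfloor V_t\rfloor$, the process $\{V_t\}$ is a Harris chain with atom $[0,1)$. It regenerates at the zeros of $Z$. Hence $\beta=1/2$, $L_s$ may be taken constant and $N(n)=O_P(\sqrt n)$. The invariant density equals $\ell_k^{-1}q((v-k)/\ell_k)$ on $[k,k+1)$ and is uniformly continuous. Given the past up to time $i$, the density of $V_{i+m}$ is at most $2\|q\|_\infty\max_kP(Z_m=k)=O(m^{-1/2})$, which gives A4. Condition A5 holds because $g'(V_t)=0$ and $|H'|\le1$. The rates in A6 hold with $\varepsilon_0=1/100$.

To check the trimming condition, divide the line into cells of length $h/2$. A cell containing a point with $F_t=0$ contains at most $2N(n)hb$ observations. Only $O_P(\sqrt n/h)$ cells are occupied. Thus $n^{-1}\sum_t(1-F_t)=O_P(b)$, and its expectation tends to zero by bounded convergence.

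\medskip\noindent\emph{The conclusion fails.}
Take $k=\lceil\sqrt n/\log n\rceil$. Passage times between neighbouring sites and return times of $Z$ have tails $O(m^{-1/2})$. Hence $Z$ visits each of $k-1$ and $k$ at least $k$ times within time $O_P(k^2)=o_P(n)$. Given $Z$, these visits independently place $V_t$ in $[k-h/4,k)$ and $[k,k+h/4]$, respectively, each with probability at least $ch^{9/8}$ for some $c>0$. Here we use $1-\ell_{k-1}=o(h)$.

By Chebyshev's inequality, with probability tending to one both intervals contain at least $ckh^{9/8}/2$ observations. This number is of larger order than $N(n)hb=O_P(\sqrt n\,h^{6/5})$. So, with probability tending to one, some $V_t\in[k,k+h/4]$ has $F_t=1$ and gives weight at least $1/(2n)$ to a point of $[k-h/4,k)$. For this $t$ all terms of \eqref{bias} are non-negative, and
\[
\|\tg\|\ge\frac{k^9-(k-1)^9}{2n}\ge\frac{n^3}{2\log^8n}.
\]
On the other hand, $\|\tg\|^2=\mathbf g^\top M^\top\tg\le\|\mathbf g\|\,\|M^\top\tg\|$ and $\|\mathbf g\|\le\sqrt n\max_{t\le n}|Z_t|^9=O_P(n^5)$. Therefore $\|M^\top\tg\|/\sqrt n\to\infty$ in probability.

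Now use the decomposition \eqref{dec} below. Given $\mathcal V$, the sum $U^\top M^\top\tg+\tH^\top\tg$ is normal with standard deviation $\|M^\top\tg\|$. Its absolute value divided by $\sqrt n$ therefore diverges in probability. The remaining terms and $\tX$ do not involve $g$, and $|\tH_t|\le h$. The proof of Theorem \ref{main} shows that those terms are $O_P(\sqrt n)$ and that $\tX^\top\tX/n\to1$ in probability. This proves the claim.
\end{exm}

\section{Proofs of the theorems}

The first lemma contains everything that Theorem \ref{main} needs from the chain.

\begin{lem}\label{smoother}
Under \eqref{tail}, \textup{A4} and \textup{A6},
\[
h\|M\|_\op^2=o_P(1),\qquad \|M-I\|+\|M^\top M-I\|=o_P(\sqrt n).
\]
\end{lem}

\begin{proof}
Let $Q_n$ be the largest number of $V_1,\dots,V_n$ in a closed interval of length $2h$. We first show that, for $0<\eta<\beta$,
\begin{equation}\label{counts}
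P\{N(n)\ge n^{\beta-\eta}\}\to1,\qquad Q_n=O_P(n^{\beta+\eta}h).
\end{equation}
Choose $\gamma\in(\beta-\eta,\beta)$. By \eqref{tail} and subadditivity of $x^\gamma$, we have $E(\tau_k-\tau_0)^\gamma\le kES^\gamma<\infty$. For $k=\lceil n^{\beta-\eta}\rceil$ this gives $\tau_k=O_P(k^{1/\gamma})=o_P(n)$, which proves the first assertion.

For an integer $c\ge2$, let $\Omega_c$ be the event that $f_{i+m,i}(v\mid\mathcal F_i)\le c$ for all $i\ge1$, $m\ge c$ and $|v|\le1/c$. By A4, $P(\Omega_c)\to1$ as $c\to\infty$, so it suffices to bound $Q_n$ on each $\Omega_c$. Put $a_m=\one\{m<c\}+4ch\varphi_m$ and, for $i<j$,
\[
B_{ij}=\{|V_j-V_i|\le2h\}\cap\bigl\{P(|V_j-V_i|\le2h\mid\mathcal F_i)\le a_{j-i}\bigr\}.
\]
Then $B_{ij}\in\mathcal F_j$ and $P(B_{ij}\mid\mathcal F_i)\le a_{j-i}$. Fix an integer $r\ge2/\eta$. Let $T$ count the tuples $1\le i_1<\dots<i_r\le n$ for which $B_{i_1i_2},\dots,B_{i_{r-1}i_r}$ all occur. Successive conditioning gives
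\[
ET\le n\Bigl(\sum_{m\le n}a_m\Bigr)^{r-1},\qquad\text{where}\quad 1\le\sum_{m\le n}a_m=O(n^{\beta+\eta/2}h),
\]
because $L_s$ is slowly varying and $n^\beta h\to\infty$. Hence $T^{1/r}=O_P(n^{\beta+\eta}h)$. For large $n$ we have $2h\sup_m\varphi_m\le1/c$, and then the second event defining $B_{ij}$ holds automatically on $\Omega_c$. On $\Omega_c$, therefore, $T\ge\binom{Q_n}{r}$, which is at least $(Q_n/r)^r$ if $Q_n\ge r$. Thus $Q_n\le r(1+T^{1/r})$ there, and \eqref{counts} follows.

Trimming ensures that $0\le W_{ts}\le\lambda_n:=\|K\|_\infty/(N(n)hb)$. Each row of $W$ sums to at most one, and each column has at most $Q_n$ non-zero entries. Using Jensen's inequality in each row for the second bound, we get
\[
\|W\|^2\le n\lambda_n,\qquad \|Wx\|^2\le\sum_{t,s}W_{ts}x_s^2\le\lambda_nQ_n\|x\|^2 .
\]
Take $\eta=\varepsilon_0/3$ and put $\rho_n=1+\|W\|_\op$. Then $\rho_n^2=O_P(n^{2\eta}/b)$ by \eqref{counts}, and A6 gives
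\[
h\rho_n^2=o_P(1),\qquad \frac{\rho_n^2\|W\|^2}{n}=O_P\Bigl(\frac1{n^{\beta-\varepsilon_0}hb^2}\Bigr)=o_P(1).
\]
Also $\|I-F\|^2=\sum_t(1-F_t)=o_P(n)$ by A6. Since $FW=W$, we have $M^\top M=F-W-W^\top+W^\top W$. So $\|M\|_\op\le\rho_n$, and both $\|M-I\|$ and $\|M^\top M-I\|$ are at most $\|I-F\|+2\rho_n\|W\|$.
\end{proof}

\begin{rem}
For the usual kernels even the bound on $Q_n$ is unnecessary. Suppose that $K\ge c>0$ on $[-\delta,\delta]$, and divide the line into cells of length $\delta h$. Then $D_t$ is at least $c$ times the number of observations in the cell of $V_t$. Each cell thus contributes at most $\|K\|_\infty/c$ to a column sum of $W$, and at most $2/\delta+2$ cells contribute. So $\|W\|_\op$ is bounded on every sample path, and Theorem \ref{main} holds without A4. This is the covering argument from the consistency theory of kernel regression \cite{DW,SS}.
\end{rem}

The second lemma concerns only the stationary noise. It uses three standard facts about centred stationary sequences.
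\begin{itemize}
\item[(M1)] Davydov's inequality \cite[Corollary A.2]{HH}: $|E[u_1u_{1+k}]|\le8\alpha_u(k)^{1-2/p}(E|u_1|^p)^{2/p}$ for $p>2$ and $k\ge1$.
\item[(M2)] The mixing coefficients of a pair of independent sequences are at most the sums of their separate coefficients \cite[Section 5]{Bra}.
\item[(M3)] Ibragimov's theorem \cite[Theorem 18.5.4]{IL}: if $\{u_t\}$ is bounded and $\sum_k\alpha_u(k)<\infty$, then the variance of $n^{-1/2}\sum_{t\le n}u_t$ has a finite limit $v\ge0$, and this normalized sum converges in law to $N(0,v)$.
\end{itemize}
For a centred stationary scalar sequence, put $\kappa(u)=\sum_{k\in\mathbb Z}|E[u_1u_{1+|k|}]|$ and write $u=(u_1,\dots,u_n)^\top$. By (M1) and A2, with $p=4+\gamma_1$ or $p=2+\gamma_2$, $\kappa$ is finite for linear functions of $U_t$ and for $\epsilon_t$.

\begin{lem}\label{noise}
\textup{(i)} For independent centred stationary sequences $u,e$ with finite $\kappa$, a fixed vector $a$ and a fixed matrix $B$,
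\[
E(a^\top u)^2\le\kappa(u)\|a\|^2,\qquad E\|Bu\|^2\le\kappa(u)\|B\|^2,\qquad E(u^\top Be)^2\le\kappa(u)\kappa(e)\|B\|^2.
\]
\textup{(ii)} Under \textup{A2} and \textup{A3(ii)}, $n^{-1/2}U^\top\epsilon\xrightarrow{d}N(0,\Sigma_{\epsilon,U})$.
\end{lem}

\begin{proof}
(i) Expand the square and use $|a_sa_t|\le(a_s^2+a_t^2)/2$ to get the first bound. Summing it over the rows of $B$ gives the second. Conditioning on $e$ and using both gives the third.

(ii) Fix $z\in\mathbb R^d$ and put $u_t=z^\top U_t$. Independence and absolute summability of the covariances give $n^{-1}E(u^\top\epsilon)^2\to z^\top\Sigma_{\epsilon,U}z$. Obtain $u_t^L$ and $\epsilon_t^L$ by truncating $u_t$ and $\epsilon_t$ at level $L$ and recentring. By (M2), the theorem (M3) applies to $\{u_t^L\epsilon_t^L\}$. By (M1), as $L\to\infty$, $\kappa(u-u^L)$ and $\kappa(\epsilon-\epsilon^L)$ tend to zero and $\kappa(u^L)$ stays bounded. Part (i) with $B=I$ now gives
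\[
\sup_n\frac1nE\bigl(u^\top\epsilon-(u^L)^\top\epsilon^L\bigr)^2\le2\kappa(u-u^L)\kappa(\epsilon)+2\kappa(u^L)\kappa(\epsilon-\epsilon^L)\to0.
\]
Thus the limiting variances of the truncated sums tend to $z^\top\Sigma_{\epsilon,U}z$, and $n^{-1/2}u^\top\epsilon$ is asymptotically normal with that variance. The Cram\'er--Wold device completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (i), the conditional law of $X_t$ given $V_t$ is the law of $X_1$, and by A1--A3 its mean is $H(V_t)$. So $H(V_t)=EX_1$ almost surely, and $\tH=0$. Under A7(b), the mean value theorem and \eqref{bias} give $|\tg_t|\le hg^*(V_t)$ and, in case (ii), $\|\tH_t\|\le hH^*(V_t)$. Hence, in both cases and under either form of A7, Markov's inequality and A5 yield
\begin{equation}\label{B}
\|\tg\|^2+\|\tH\|^2=O_P(nh),\qquad \tH^\top\tg=o_P(\sqrt n).
\end{equation}
This is the only use of A5 and A7.

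Since $\tX=MU+\tH$ and $MY-\tX\theta_0=M\epsilon+\tg$, we have
\begin{equation}\label{dec}
\tX^\top\tX(\widehat\theta_n-\theta_0)
=U^\top\epsilon+U^\top(M^\top M-I)\epsilon+U^\top M^\top\tg+\tH^\top M\epsilon+\tH^\top\tg .
\end{equation}
Conditioning on $\mathcal V$ fixes $M$, $\tg$ and $\tH$ and leaves the law of $(U,\epsilon)$ unchanged. Apply Lemma \ref{noise}(i) to each coordinate. The conditional second moments of the three middle terms on the right are at most constant multiples of
\[
\|M^\top M-I\|^2,\qquad \|M\|_\op^2\|\tg\|^2,\qquad \|M\|_\op^2\|\tH\|^2,
\]
respectively. Each is $o_P(n)$ by Lemma \ref{smoother} and \eqref{B}. By the conditional Chebyshev inequality and \eqref{B}, the right side of \eqref{dec} is $U^\top\epsilon+o_P(\sqrt n)$.

In the same way, $\|\tX-U\|\le\|(M-I)U\|+\|\tH\|=o_P(\sqrt n)$. The ergodic theorem gives $U^\top U/n\to\Sigma$, so $\tX^\top\tX/n\to\Sigma$ in probability. In particular, \eqref{est} is well defined with probability tending to one. Lemma \ref{noise}(ii) and Slutsky's theorem give \eqref{clt}.
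\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
It suffices to verify \eqref{B}. Recall that $\tH=0$ in cases (a) and (b).

(a) Regularity and continuity give $g^*\le C(1+|g'|)$ for large $n$. Hence A5(i) implies A7(b).

(b) Let $G_n$ be the sum of the densities of $V_1,\dots,V_n$. Under the stated conditions on the steps, the density of $V_t/\sqrt t$ converges uniformly to a normal density; this is Gnedenko's local limit theorem \cite[Chapter VII]{Pet}. So $G_n\le C\sqrt n$ everywhere and, for fixed $L$ and large $n$, $G_n(v)\ge c_L\sqrt n$ on $|v|\le2L\sqrt n$, with $c_L>0$. By \eqref{bias} and the Cauchy--Schwarz inequality, $\tg_t^{\,2}\le2h\int_{V_t-h}^{V_t+h}g'(v)^2\,dv$. Therefore
\[
E\sum_{t\le n}\tg_t^{\,2}\one\{|V_t|\le L\sqrt n\}
\le4Ch^2\sqrt n\int_{|v|\le2L\sqrt n}g'(v)^2\,dv
\le\frac{4Ch^2}{c_L}\int g'(v)^2G_n(v)\,dv,
\]
which is $O(nh)$ by A5(i). Kolmogorov's inequality gives $P(\max_{t\le n}|V_t|>L\sqrt n)\le EV_1^2/L^2$. Since $L$ is arbitrary, $\|\tg\|^2=O_P(nh)$.

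(c) The first bound in \eqref{B} follows as in (a). For a large fixed $R$, put $J_n=\#\{t\le n:|V_t|\le R\}$ and $\Lambda_n=\sum_{t\le n}\|g'(V_t)H'(V_t)\|$. Regularity outside $[-R,R]$ and continuity give
\[
\|\tH^\top\tg\|\le h^2\sum_{t\le n}g^*(V_t)H^*(V_t)\le Ch^2(\Lambda_n+J_n).
\]
By A5(ii), $h^2\Lambda_n=o_P(\sqrt n)$. By \eqref{counts}, $J_n\le(R/h+1)Q_n=O_P(n^{\beta+\eta})$ for every small $\eta>0$. If $\beta\le1/2$, then $h^2J_n=o_P(\sqrt n)$ because $h=o(n^{-\varepsilon_0})$. Under the other alternative, choose $R$ so that $\|g'H'\|\ge c>0$ outside $[-R,R]$. Since $J_n=o_P(n)$, we have $J_n\le n-J_n\le\Lambda_n/c$ with probability tending to one. In either case \eqref{B} follows.
\end{proof}

\end{document}
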